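\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ff}{\mathcal F}
\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bx}{\mathbin{\square}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{pro}[thm]{Problem}

\title{Satisfying sequences for rainbow matchings\\ in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which lower bounds on the sizes of $\ff_1,\ldots,\ff_s\subset 2^{[n]}$ force a choice of pairwise disjoint sets, one from each family? We answer this for all $n$ and $s$ when the bounds are sizes of Hamming balls: for $2\le k_i\le n+1$, the conditions $|\ff_i|>\sum_{j\ge k_i}\binom nj$ suffice if and only if $k_1+\ldots+k_s\le n+1$. This comes from a sharp Brunn--Minkowski type inequality for disjoint unions. We also determine the convex hull of the profiles of families that admit no such choice. This solves every linear extremal problem about their layers, and contains theorems of Kleitman and of Frankl and Kupavskii. As consequences, we obtain a sharp LYM inequality for families with no $s$ pairwise disjoint sets, with all cases of equality, and an averaged form of the rainbow Erd\H os Matching Conjecture for all values of the parameters. The main tool is an involution on the orderings of the ground set.
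\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, $2^{[n]}$ for its power set and $\binom{[n]}k$ for the $k$-th layer of $2^{[n]}$. An {\it up-set} is a family closed under taking supersets. For $X\subset[n]$ and $0\le k\le n+1$, put
$$\m T(X,k)=\{A\subset[n]:|A\cap X|\ge k\},\qquad \m H_k=\m T([n],k),\qquad h_k=|\m H_k|=\sum_{j\ge k}\binom nj .$$
Thus $\m H_k$ is a Hamming ball centered at $[n]$.

Let $s\ge2$. Pairwise disjoint sets $F_1\in\ff_1,\ldots,F_s\in\ff_s$ form a {\it rainbow matching}, and families that have none are {\it cross-dependent}. Following Kiselev and Kupavskii \cite{KK}, we say that $f_1,\ldots,f_s$ is {\it satisfying} if no cross-dependent families have $|\ff_i|>f_i$ for all $i$. This notion was introduced for subfamilies of $[n]^k$, in connection with a conjecture of Aharoni and Howard \cite{AH}. Kupavskii and Popova \cite{KP} studied it systematically (see also \cite{Sa}), and proposed to go beyond the partite setting. Here we take up the question for subfamilies of $2^{[n]}$.

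The symmetric version of this question goes back to Erd\H os. Kleitman \cite{Kl} found the largest family in $2^{[n]}$ with no $s$ pairwise disjoint sets for $n\equiv0,-1\pmod s$, and Frankl and Kupavskii \cite{FK17} added the residue $-2$. Recent progress concerns $n\le 3s$ or large $s$ \cite{KS1,KS2,CW,EKlarge}. The uniform counterpart is the Erd\H os Matching Conjecture (EMC) \cite{E}. It is known for $n\ge(2s-1)k-s+1$ \cite{F13}, and for fixed $k$ and large $s$ \cite{CSW} (see also \cite{CLZ}). The work closest to ours is \cite{FK19}, where Frankl and Kupavskii determined the maximum of $|\ff_1|+\ldots+|\ff_s|$ for cross-dependent families in $2^{[n]}$. That maximum is attained by balls whose radii differ by at most one. Our first result shows that balls are optimal for arbitrary radii.

\begin{thm}\label{thmballs}
Let $k_1,\ldots,k_s$ be positive integers with sum $n+1$. Let $\ff_1,\ldots,\ff_s\subset2^{[n]}$ be cross-dependent, with $|\ff_i|\ge h_{k_i}$ for all $i$. Then $|\ff_i|=h_{k_i}$ for all $i$. If $s\ge3$, then $\ff_i=\m H_{k_i}$ for all $i$.
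\end{thm}

Together with an example from Section~\ref{secex}, this shows that for integers $2\le k_i\le n+1$,
\begin{equation}\label{eqiff}
h_{k_1},\ldots,h_{k_s}\ \text{ is satisfying}\quad\Longleftrightarrow\quad k_1+\ldots+k_s\le n+1 .
\end{equation}
It also locates the boundary of the set of all satisfying sequences to within one layer. Given $0\le f_i<2^n$, let $k_i$ be the least integer with $h_{k_i}\le f_i$. The sequence $f_1,\ldots,f_s$ is satisfying if $\sum k_i\le n+1$. It is not satisfying if $\sum k_i>n+s$, as the families $\m H_{k_i-1}$ show.

Let $\m A\bx\m B$ be the up-set of all subsets of $[n]$ that contain two disjoint sets $A\in\m A$ and $B\in\m B$. The inequality of van den Berg and Kesten \cite{BK} bounds its size from above. Behind Theorem~\ref{thmballs} is the following bound from below.

\begin{thm}\label{thmbm}
Let $a,b\ge1$ and $a+b\le n$. If $|\m A|\ge h_a$ and $|\m B|\ge h_b$, then $|\m A\bx\m B|\ge h_{a+b}$. Equality holds only for $\m A=\m H_a$ and $\m B=\m H_b$.
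\end{thm}

Next, we allow conditions on the individual layers. Put $d_j(\ff)=|\ff\cap\binom{[n]}j|/\binom nj$, and call the array $(d_j(\ff_i))_{i\in[s],\,0\le j\le n}$ the {\it profile} of $\ff_1,\ldots,\ff_s$. The study of convex hulls of profiles was initiated by P.~L.~Erd\H os, Frankl and Katona \cite{EFK}.

\begin{thm}\label{thmprofile}
An array $(\delta_{ij})$ lies in the convex hull of the profiles of cross-dependent families if and only if there are non-negative integer random variables $K_1,\ldots,K_s$ with $K_1+\ldots+K_s=n+1$ such that
$$0\le\delta_{ij}\le\Pp[K_i\le j]\qquad\text{for all }i,j .$$
\end{thm}

Hence, for any weights $w_i(j)\ge0$, the maximum of $\sum_i\sum_{F\in\ff_i}w_i(|F|)$ over cross-dependent families is attained by balls. Constant weights give the theorems of Kleitman and of \cite{FK19} (Corollary~\ref{corweights}). Another natural choice is the Lubell function $\lambda(\ff)=\sum_{F\in\ff}\binom n{|F|}^{-1}$.

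\begin{thm}\label{thmlym}
If $\ff_1,\ldots,\ff_s\subset2^{[n]}$ are cross-dependent, then
$$\lambda(\ff_1)+\ldots+\lambda(\ff_s)\le(s-1)(n+1).$$
If $s\ge3$ and no $\ff_i$ contains $\emptyset$, then equality holds if and only if $\ff_i=\m T(X,k_i)$ for a set $X$ and positive integers $k_i$ with sum $|X|+1$.
\end{thm}

In particular, a family of non-empty sets with no $s$ pairwise disjoint members has $\lambda(\ff)\le(1-\frac1s)(n+1)$. For $s\ge3$ the extremal families are exactly $\m T(X,r)$ with $|X|=sr-1$. Their layers are the standard constructions for the EMC, from the cover ($r=1$) to the clique ($r=k$).

The rainbow EMC \cite{AH,HLS} concerns cross-dependent families in $\binom{[n]}j$. For $n$ not too close to $sj$, it predicts that one of them has density at most $1-\binom{n-s+1}j/\binom nj$. We show that the sum of these inequalities over $j\le k$ holds with no restriction on $k$, and also for unequal targets.

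\begin{thm}\label{thmavg}
Let $c_1,\ldots,c_s\in[n]$ satisfy $\sum_i\frac1{c_i+1}\le1$, and let $\ff_1,\ldots,\ff_s\subset2^{[n]}$ be cross-dependent. Then there is an $i$ such that, for every $0\le k\le n$,
$$\sum_{j=0}^kd_j(\ff_i)\le\sum_{j=0}^k\Big(1-\binom{n-c_i}j\Big/\binom nj\Big).$$
\end{thm}

For $c_1=\ldots=c_s=s-1$ this is attained by $\ff_i=\m T([s-1],1)$. We stress that we do not prove the EMC itself, and we do not settle the remaining residues in Kleitman's problem.

Section~\ref{secex} contains the examples. In Section~\ref{secrev} we introduce the involution and prove Theorem~\ref{thmprofile}. Theorems~\ref{thmballs} and~\ref{thmbm} need two more ingredients, a correlation inequality and an inequality for binomial sums, and are proved in Section~\ref{secballs}. Theorems~\ref{thmlym} and~\ref{thmavg} are proved in Sections~\ref{seclym} and~\ref{secavg}.

\section{Examples of cross-dependent families}\label{secex}

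\begin{cla}\label{clathr}
Let $k_1,\ldots,k_s$ be non-negative integers with sum $|X|+1$. Then the families $\m T(X,k_i)$ are cross-dependent, and
$\lambda(\m T(X,k_i))=(n+1)\big(1-\frac{k_i}{|X|+1}\big)$.
\end{cla}
\begin{proof}
A rainbow matching would use more than $|X|$ elements of $X$. For the second part, $\lambda$ is the expected number of initial segments of a random ordering of $[n]$ that lie in the family. For $1\le k\le|X|$, the expected position of the $k$-th element of $X$ in that ordering is $k(n+1)/(|X|+1)$. The cases $k=0$ and $k=|X|+1$ are clear.
\end{proof}

The next claim gives the forward implication in \eqref{eqiff}. The converse follows from Theorem~\ref{thmballs}, after increasing $k_1$ if necessary.

\begin{cla}
If $2\le k_i\le n+1$ and $\sum k_i\ge n+2$, then $h_{k_1},\ldots,h_{k_s}$ is not satisfying.
\end{cla}
\begin{proof}
Give the element $1$ weight $2$ and all other elements weight $1$. Let $\ff_i$ consist of the sets of weight at least $k_i$. It contains $\m H_{k_i}$ and the set $[k_i-1]$, so $|\ff_i|>h_{k_i}$. The total weight is $n+1$, so there is no rainbow matching.
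\end{proof}

\section{Reversing the tail: proof of Theorem~\ref{thmprofile}}\label{secrev}

Replacing families by the up-sets that they generate preserves cross-dependence. The operation $\bx$ is commutative and associative, and $\ff_1,\ldots,\ff_s$ are cross-dependent exactly when $\ff_1\bx\ldots\bx\ff_s$ is empty.

Let $\sigma=(\sigma_1,\ldots,\sigma_n)$ be an ordering of $[n]$. Write $\sigma[j]=\{\sigma_1,\ldots,\sigma_j\}$, and let $\bar\sigma$ be the reversed ordering. The {\it hitting time} $\tau_{\m A}(\sigma)$ of an up-set $\m A$ is the least $j\ge0$ with $\sigma[j]\in\m A$. If $\m A$ is empty, we put $\tau_{\m A}=n+1$. From now on $\sigma$ is uniformly random, so that
\begin{equation}\label{eqtau}
\Pp[\tau_{\m A}\le j]=d_j(\m A)\quad(0\le j\le n),\qquad \E\,\tau_{\m A}=n+1-\lambda(\m A).
\end{equation}

Random orderings in this setting go back to Lubell \cite{Lu}. We let two families collect elements from opposite ends, much as in the moving knife procedure \cite{DS}. We then reverse the ordering after a stopping time, as in the reflection principle.

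\begin{lem}\label{lemrev}
Let $\m A,\m B$ be up-sets. Put $\alpha=\tau_{\m A}(\sigma)$, $\beta=\tau_{\m B}(\bar\sigma)$ and
$$\sigma^*=(\sigma_1,\ldots,\sigma_\alpha,\sigma_n,\sigma_{n-1},\ldots,\sigma_{\alpha+1}),$$
where $\sigma^*=\sigma$ if $\alpha\ge n$. Then $\sigma^*$ is uniformly random, and $\tau_{\m A\bx\m B}(\sigma^*)\le\alpha+\beta$.
\end{lem}
\begin{proof}
The first $\alpha$ entries do not move, so $\tau_{\m A}(\sigma^*)=\alpha$. Hence $\sigma\mapsto\sigma^*$ is an involution, and it preserves the uniform distribution. The inequality is trivial if $\alpha+\beta\ge n+1$. Otherwise $\sigma^*[\alpha+\beta]$ is the disjoint union of $\sigma[\alpha]\in\m A$ and $\bar\sigma[\beta]\in\m B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmprofile}]
Let $\ff_1,\ldots,\ff_s$ be cross-dependent up-sets, and put $\m G_r=\ff_1\bx\ldots\bx\ff_r$. Start with $\sigma^1=\sigma$ and $T_1=\tau_{\ff_1}(\sigma)$. For $1\le r<s$, let $T_{r+1}$ be the hitting time of $\ff_{r+1}$ in the reverse of $\sigma^r$. Let $\sigma^{r+1}=(\sigma^r)^*$, where Lemma~\ref{lemrev} is applied to $\m G_r$ and $\ff_{r+1}$.

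By induction, every $\sigma^r$ is uniform and $\tau_{\m G_r}(\sigma^r)\le T_1+\ldots+T_r$. So $T_i$ has the distribution of $\tau_{\ff_i}$. Since $\m G_s$ is empty, we always have
\begin{equation}\label{eqsum}
T_1+\ldots+T_s\ge n+1 .
\end{equation}
Choose integers $0\le K_i\le T_i$ with sum $n+1$. Then $d_j(\ff_i)=\Pp[T_i\le j]\le\Pp[K_i\le j]$. The resulting condition on the array is preserved by convex combinations and by passing to subfamilies. This proves necessity.

Conversely, the array $(\Pp[K_i\le j])$ is the expected profile of $\m H_{K_1},\ldots,\m H_{K_s}$, and these families are cross-dependent. Deleting a layer from a family preserves cross-dependence. Therefore the convex hull is closed under decreasing any entry to a non-negative value.
\end{proof}

\begin{cor}\label{corweights}
Let $w$ be non-negative and non-decreasing. The maximum of $\sum_i\sum_{F\in\ff_i}w(|F|)$ over cross-dependent families is attained by $\m H_{k_1},\ldots,\m H_{k_s}$, where $\sum k_i=n+1$ and the $k_i$ differ by at most one.
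\end{cor}
\begin{proof}
By Theorem~\ref{thmprofile}, the maximum is attained by balls with $\sum k_i=n+1$. If $k_1\ge k_2+2$, replace $k_1,k_2$ by $k_1-1,k_2+1$. The total changes by $w(k_1-1)\binom n{k_1-1}-w(k_2)\binom n{k_2}$. This is non-negative, because $k_2<k_1-1\le n-k_2$.
\end{proof}

For $w=1$ this is the theorem of \cite{FK19}. Taking all $\ff_i$ equal, we see that Kleitman's families, $\m H_k$ for $n=sk-1$ and $\m T([n-1],k)$ for $n=sk$, remain extremal for every such $w$. For example, they are extremal for every $p$-biased measure with $1/2\le p<1$.

\section{Negative correlation: proof of Theorems~\ref{thmballs} and~\ref{thmbm}}\label{secballs}

For an integer $k$, put $\Psi(k)=\sum_{j<k}\binom nj$, where $\binom nj=0$ for $j<0$ and $j>n$. For $0\le k\le n+1$ we have $\Psi(k)=2^n-h_k=h_{n+1-k}$. By \eqref{eqtau}, every up-set $\m A$ satisfies
\begin{equation}\label{eqpsi}
\E\,\Psi(\tau_{\m A})=2^n-|\m A| .
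\end{equation}
In view of Lemma~\ref{lemrev}, we need to bound $\E\,\Psi(\alpha+\beta)$ in terms of $\E\,\Psi(\alpha)$ and $\E\,\Psi(\beta)$. For this we use the joint distribution of $\alpha$ and $\beta$.

A family is {\it shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Cross-dependent families can be made shifted simultaneously, keeping cross-dependence and the size of every layer (see \cite{F87,HLS}). The up-set generated by a shifted family is shifted. The next lemma is in the spirit of the correlation inequalities for permutations in \cite{JLL}.

\begin{lem}\label{lemcor}
Let $\m A,\m B$ be shifted up-sets, and let $\alpha,\beta$ be as in Lemma~\ref{lemrev}. Then $\E[v(\alpha)w(\beta)]\le\E\,v(\alpha)\cdot\E\,w(\beta)$ for all non-decreasing functions $v,w$.
\end{lem}
\begin{proof}
By bilinearity, it is enough to show that the events $\alpha>i$ and $\beta>j$ are negatively correlated for $0\le i,j\le n$. Order $\binom{[n]}i$ by comparing the sorted elements coordinatewise. This is a distributive lattice, and its order is generated by replacing one element by a smaller one. The set $I=\sigma[i]$ is uniform on it. The event $\alpha>i$ says that $I\notin\m A$, so its indicator is non-decreasing in $I$.

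We claim that $\phi(I)=\Pp[\beta>j\mid\sigma[i]=I]$ is non-increasing. Let $y\in I$, $x\notin I$, $x<y$ and $I'=I-y+x$. Swapping $x$ and $y$ is a bijection from the orderings with $\sigma[i]=I$ to those with $\sigma[i]=I'$, and it moves $y$ to a later position. So the set of the last $j$ entries either does not change, or has $x$ replaced by $y$. If this set was outside $\m B$, then it stays outside. Thus $\phi(I')\ge\phi(I)$.

By the FKG inequality \cite{FKG}, a non-decreasing and a non-increasing function on a finite distributive lattice have non-positive covariance under the uniform measure. The lemma follows.
\end{proof}

For $0\le k\le n$ and integers $u,x$, define
$$r_k(u)=\binom n{k+u}\Big/\binom nk,\qquad D_k(x)=\big(\Psi(k+x)-\Psi(k)\big)\Big/\binom nk .$$
For $x\ge0$ we have $D_k(x)=\sum_{u=0}^{x-1}r_k(u)$ and $D_k(-x)=-\sum_{u=1}^xr_k(-u)$. In terms of the falling factorial $(p)_u=p(p-1)\cdots(p-u+1)$,
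$$r_k(u)=\frac{(n-k)_u}{(k+u)_u},\qquad r_k(-u)=\frac{(k)_u}{(n-k+u)_u}\qquad(u\ge0).$$
The first expression is non-increasing in $k$, and the second is non-decreasing. Hence
\begin{equation}\label{eqmono}
D_l(x)\le D_k(x)\qquad\text{for }0\le k\le l\le n\text{ and all }x.
\end{equation}
Directly from the definition,
\begin{equation}\label{eqsplit}
D_k(x+y)=D_k(x)+r_k(x)D_{k+x}(y)\qquad\text{if }0\le k+x\le n.
\end{equation}
We shall also use that $(p+q)_u\ge(p)_u+(q)_u$ for integers $p,q\ge0$ and $u\ge1$.

In the next two lemmas, $a,b,c$ are positive integers such that
\begin{equation}\label{eqabc}
a+b+c=n+1,\qquad c\ge\max\{a,b\},
\end{equation}
and $K=a+b$.

\begin{lem}\label{lemneg}
If $x>-a$, $y>-b$ and $\min\{x,y\}<0$, then $D_K(x+y)<D_a(x)+D_b(y)$.
\end{lem}
\begin{proof}
By symmetry, assume that $y=-t$ with $1\le t\le b-1$. In particular, $c\ge b\ge2$.

\textbf{Case 1:} $x\le0$. For $u\ge1$ we have
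$$r_K(-u)=\frac{(a+b)_u}{(n-K+u)_u}\ge\frac{(a)_u}{(n-a+u)_u}+\frac{(b)_u}{(n-b+u)_u}=r_a(-u)+r_b(-u),$$
strictly for $u=1$. Summing over $1\le u\le|x|+t$ gives $-D_K(x+y)>-D_a(x)-D_b(y)$.

\textbf{Case 2:} $0<x\le t$. Since $b\le n/2$, we have $r_b(-u)<1$ for all $u\ge1$. So \eqref{eqmono} gives $D_K(x+y)\le D_b(x+y)<D_b(y)+x$. For $0\le u<x$ we have $u\le b-1\le n-2a$, by \eqref{eqabc}, and therefore $r_a(u)\ge1$. Thus $x\le D_a(x)$.

\textbf{Case 3:} $x>t$. Note that $n-a=(c-1)+b$, $n-K=c-1$ and $a<n-b$. For $u\ge1$ we get
$$r_a(u)=\frac{(c-1+b)_u}{(a+u)_u}\ge\frac{(c-1)_u}{(K+u)_u}+\frac{(b)_u}{(n-b+u)_u}=r_K(u)+r_b(-u),$$
strictly for $u=1$. Sum this over $1\le u\le x-1$ and add $r_a(0)=r_K(0)$. As $x-1\ge t$, we obtain $D_a(x)>D_K(x)-D_b(1-x)\ge D_K(x+y)-D_b(y)$.
\end{proof}

For positive $x$ and $y$ this inequality can fail. We correct it by a monotone factor, which Lemma~\ref{lemcor} allows us to handle.

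\begin{lem}\label{lemfactor}
There is a positive non-decreasing function $v$ on $\mathbb Z$ such that, for all $x>-a$ and $y>-b$,
$$D_K(x+y)\le D_a(x)+v(x)D_b(y).$$
The inequality is strict if $\min\{x,y\}<0$.
\end{lem}
\begin{proof}
Put $M=\max\{0,\lfloor n/2\rfloor-K\}$. Let $x^*$ be the point of $[0,M]$ nearest to $x$, and define $v(x)=r_K(x^*)$. By unimodality of the binomial coefficients, $v$ is non-decreasing and $v(x)\ge r_K(x)$ for $x\ge0$. If $x<0$, then $v(x)=1$ and Lemma~\ref{lemneg} applies.

Let $x,y\ge0$. If $K+x\le n$, then \eqref{eqsplit} and \eqref{eqmono} give $D_K(x+y)\le D_a(x)+r_K(x)D_b(y)$, which is enough. If $K+x>n$, then $D_K(x+y)=D_K(x)\le D_a(x)$.

Finally, let $x\ge0>y$. The triple $(a+x^*,b,c-x^*)$ satisfies \eqref{eqabc}, because either $x^*=0$ or $K+x^*\le n/2$. Applying Lemma~\ref{lemneg} to this triple, we get
\begin{align*}
D_K(x+y)&=D_K(x^*)+v(x)D_{K+x^*}(x-x^*+y)\\
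&<D_K(x^*)+v(x)D_{a+x^*}(x-x^*)+v(x)D_b(y)\\
&\le D_a(x^*)+r_a(x^*)D_{a+x^*}(x-x^*)+v(x)D_b(y)=D_a(x)+v(x)D_b(y).
\end{align*}
In the last line we used \eqref{eqmono}, $r_K(x^*)\le r_a(x^*)$ and $D_{a+x^*}(x-x^*)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmballs} for $s=3$]
Denote the families by $\m A,\m B,\m C$ and the corresponding $k_i$ by $a,b,c$, in such a way that \eqref{eqabc} holds. We may assume that the families are shifted up-sets. Indeed, suppose that the up-set generated by a shifted family of size at least $h_k$ is $\m H_k$. Then the shifted family is $\m H_k$ itself, and so is any family with the same layer sizes.

None of the three families contains $\emptyset$. Otherwise the other two would have no disjoint pair, and their sizes would add up to at most $2^n$. But $h_k+h_l>2^n$ whenever $k+l\le n$.

Take $\alpha,\beta\ge1$ as in Lemma~\ref{lemrev}, and put $x=\alpha-a$ and $y=\beta-b$. By \eqref{eqpsi}, the size assumptions on $\m A$ and $\m B$ say that $\E\,D_a(x)\le0$ and $\E\,D_b(y)\le0$. The complement of a member of $\m C$ is never in $\m A\bx\m B$. So, by \eqref{eqpsi} and Lemma~\ref{lemrev},
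$$\Psi(K)=h_c\le|\m C|\le2^n-|\m A\bx\m B|=\E\,\Psi\big(\tau_{\m A\bx\m B}(\sigma^*)\big)\le\E\,\Psi(\alpha+\beta).$$
Now Lemmas~\ref{lemfactor} and~\ref{lemcor} give
$$0\le\E\,D_K(x+y)\le\E\,D_a(x)+\E[v(x)D_b(y)]\le\E\,D_a(x)+\E\,v(x)\cdot\E\,D_b(y)\le0 .$$
Thus Lemma~\ref{lemfactor} holds with equality for every ordering, and so $x,y\ge0$ always. This means that $\m A\subset\m H_a$ and $\m B\subset\m H_b$. Comparing sizes, we get $\m A=\m H_a$ and $\m B=\m H_b$. Then $\m C\subset\m H_c$ by cross-dependence, and $\m C=\m H_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbm}]
Suppose that $|\m A\bx\m B|\le h_{a+b}$, and let $\m C=\{C:[n]\setminus C\notin\m A\bx\m B\}$. Then $\m A,\m B,\m C$ are cross-dependent, and $|\m C|\ge2^n-h_{a+b}=h_{n+1-a-b}$. By the case just proved, $\m A=\m H_a$ and $\m B=\m H_b$. In particular, $\m A\bx\m B=\m H_{a+b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmballs}]
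For $s=2$, complementation gives $|\ff_1|+|\ff_2|\le2^n=h_{k_1}+h_{k_2}$. For $s\ge4$, replace $\ff_1$ and $\ff_2$ by $\ff_1\bx\ff_2$, which has size at least $h_{k_1+k_2}$ by Theorem~\ref{thmbm}. By induction, $\ff_i=\m H_{k_i}$ for $i\ge3$ and $\ff_1\bx\ff_2=\m H_{k_1+k_2}$. The case of equality in Theorem~\ref{thmbm} now identifies $\ff_1$ and $\ff_2$.
\end{proof}

Away from the middle layers we can also treat intermediate sizes. Extend $h_\kappa$ to real $\kappa$ by linear interpolation.

\begin{cor}\label{corfrac}
Let $n\ge2$. If $0\le\kappa_i\le n/2-\sqrt{n\ln n}$ for all $i$ and $\sum\kappa_i\le n+1$, then $h_{\kappa_1},\ldots,h_{\kappa_s}$ is satisfying.
\end{cor}
\begin{proof}
Fix $i$ and put $k=\lfloor\kappa_i\rfloor$. We claim that $D_k(x)\ge x$ for $x\le n+1-k$. For $x\le0$ this holds since $r_k(-u)\le1$. For $x\ge0$, the function $D_k(x)-x$ first increases and then decreases, so only $x=n+1-k$ needs checking. By Hoeffding's inequality $\Psi(k+1)\le2^n/n^2$, and hence $D_k(n+1-k)=h_k/\binom nk\ge n^2-1\ge n+1$.

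It follows that an up-set $\ff_i$ with $|\ff_i|>h_{\kappa_i}$ has
$$\E\,\tau_{\ff_i}-k\le\E\,D_k(\tau_{\ff_i}-k)=(h_k-|\ff_i|)\Big/\binom nk<\kappa_i-k .$$
So $\sum_i\E\,\tau_{\ff_i}<n+1$, and by \eqref{eqsum} the families are not cross-dependent.
\end{proof}

This is sharp at some fractional values as well. If $\sum k_i=n$, then the families $\m T([n-1],k_i)$ are cross-dependent and have sizes $h_{\kappa_i}$, where $\kappa_i=k_i+k_i/n$.

\section{Exchanges: proof of Theorem~\ref{thmlym}}\label{seclym}

The inequality follows by taking expectations in \eqref{eqsum} and using \eqref{eqtau}. Claim~\ref{clathr} shows that the listed families attain it. For the converse, we need the cases of equality in Lemma~\ref{lemrev}.

\begin{lem}\label{lemeq}
Let $\m A,\m B$ be up-sets that do not contain $\emptyset$, and let $\m A\bx\m B$ be non-empty. If $\E\,\tau_{\m A\bx\m B}=\E\,\tau_{\m A}+\E\,\tau_{\m B}$, then $\m A=\m T(X,k)$ and $\m B=\m T(X,l)$ for some $X$ and some $k,l\in[|X|]$.
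\end{lem}
\begin{proof}
In the notation of Lemma~\ref{lemrev}, we have $\alpha+\beta=\tau_{\m A\bx\m B}(\sigma^*)\le n$ for every $\sigma$. Call $A\in\m A$ {\it critical} with {\it pivot} $a\in A$ if $A-a\notin\m A$, and similarly for $\m B$. Consider orderings that begin with a critical set, with its pivot listed last, and whose reverse may begin in the same way. They give the following two properties, which also hold with $\m A$ and $\m B$ interchanged.
\begin{enumerate}
\item[(i)] The complement of a critical set of $\m A$ lies in $\m B$.
\item[(ii)] If $A\in\m A$ and $B\in\m B$ are disjoint critical sets and $b$ is a pivot of $B$, then $A\cup(B-b)\notin\m A\bx\m B$.
\end{enumerate}
For disjoint critical sets $A,B$ with pivots $a,b$, and for $z\notin A\cup B$, we claim that
\begin{equation}\label{eqexch}
A-a+z\in\m A\quad\Longleftrightarrow\quad B-b+z\in\m B .
\end{equation}
Suppose, say, that only the right-hand side holds. Then $A+z$ is critical, and $(A+z)\cup(B-b)$ is the disjoint union of $A$ and $B-b+z$. This contradicts (ii).

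For an inclusion-minimal $A\in\m A$ and $a\in A$, define
$$X(A)=(A-a)\cup\{z\notin A-a:\ A-a+z\in\m A\}.$$
This set contains $A$ and does not depend on $a$. Indeed, let $z\notin A$ and $A-a+z\notin\m A$. Then $A+z$ is critical, so by (i) it is disjoint from a minimal $B\in\m B$. Using \eqref{eqexch} twice, we get $A-a'+z\notin\m A$ for every $a'\in A$. Define $X(B)$ for minimal $B\in\m B$ in the same way.

Next we show that
\begin{equation}\label{eqsame}
X(A)=X(B)\quad\text{for disjoint minimal }A\in\m A\text{ and }B\in\m B .
\end{equation}
The two sets agree outside $A\cup B$ by \eqref{eqexch}. Suppose that $z\in B\setminus X(A)$. Then $A+z$ is critical, so its complement lies in $\m B$. Add elements of this complement to $B-z$, one at a time, until the set enters $\m B$. We obtain a critical set $B'$, disjoint from $A+z$, with a pivot $b'$ such that $B'-b'+z\supset B$. By \eqref{eqexch} we have $z\in X(A)$, a contradiction. So $B\subset X(A)$, and symmetrically $A\subset X(B)$. This proves \eqref{eqsame}.

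Let $A$ be a member of $\m A$ of the smallest size $k$, and put $X=X(A)$. For $z\in X\setminus A$, the set $A'=A-a+z$ is again a smallest member. Computing $X(A')$ with the element $z$ shows that $X(A')=X$. Repeating this, we see that every $k$-subset $A'$ of $X$ is a minimal member of $\m A$ with $X(A')=X$.

By (i) and \eqref{eqsame}, $\m B$ has a member inside $X\setminus A$. Let $B$ be a smallest member of $\m B$ inside $X$, and let $l=|B|\le|X|-k$. The set $B$ is disjoint from some $k$-subset of $X$, so $X(B)=X$. As before, every $l$-subset $B'$ of $X$ is a minimal member of $\m B$ with $X(B')=X$.

Finally, suppose that a minimal member $F$ of $\m A$ has $|F\cap X|<k$. Then $F$ is disjoint from some $l$-subset of $X$, so $F\subset X(F)=X$ by \eqref{eqsame}. This contradicts the choice of $k$. Hence $\m A=\m T(X,k)$, and the same argument gives $\m B=\m T(X,l)$.
\end{proof}

Now assume that equality holds in Theorem~\ref{thmlym}, that $s\ge3$, and that no $\ff_i$ contains $\emptyset$. All $\ff_i$ are up-sets, since otherwise we could enlarge them. Also, $\sum_i\E\,\tau_{\ff_i}=n+1$. For $i\ne j$, apply \eqref{eqsum} to $\ff_i\bx\ff_j$ and the other $s-2$ families, and then use Lemma~\ref{lemrev}:
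$$n+1\le\E\,\tau_{\ff_i\bx\ff_j}+\sum_{l\ne i,j}\E\,\tau_{\ff_l}\le\sum_l\E\,\tau_{\ff_l}=n+1 .$$
So $\E\,\tau_{\ff_i\bx\ff_j}=\E\,\tau_{\ff_i}+\E\,\tau_{\ff_j}$. This number is at most $n$, because a third family contributes at least $1$. Thus $\ff_i\bx\ff_j$ is non-empty, and Lemma~\ref{lemeq} applies to every pair. A family $\m T(X,k)$ with $1\le k\le|X|$ determines $X$, so $\ff_i=\m T(X,k_i)$ for a common set $X$. The formula for $\lambda$ in Claim~\ref{clathr} then gives $\sum k_i=|X|+1$. \qed

\section{Shadows: proof of Theorem~\ref{thmavg}}\label{secavg}

We use the following case of the Kruskal--Katona theorem \cite{Kr,Ka}. If $k\le j\le m$, then any $\binom mj$ sets of size $j$ contain at least $\binom mk$ sets of size $k$ in total.

Let $\ff$ be an up-set, and let $0\le c\le n$. Put
$$e_j=1-d_j(\ff)-\binom{n-c}j\Big/\binom nj .$$
The non-members of $\ff$ are closed under taking subsets, and hence
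\begin{equation}\label{eqkk}
e_k<0\quad\Longrightarrow\quad e_j\le0\ \text{ for all }j>k .
\end{equation}
For $j\le n-c$ this is the theorem above with $m=n-c$. For $j>n-c$, a single non-member of size $j$ already has at least $\binom{n-c}k$ subsets of size $k$. We also need the identity
\begin{equation}\label{eqhockey}
\sum_{j\ge k}\binom{n-c}j\Big/\binom nj=\sum_{j=k}^{n}\binom{n-j}c\Big/\binom nc=\binom{n-k+1}{c+1}\Big/\binom nc .
\end{equation}
For $k=0$ the right-hand side equals $\frac{n+1}{c+1}$.

\begin{proof}[Proof of Theorem~\ref{thmavg}]
We may assume that the families are up-sets. By \eqref{eqsum}, there is an $i$ with $\E\,\tau_{\ff_i}\ge\frac{n+1}{c_i+1}$. Define $e_j$ for $\ff=\ff_i$ and $c=c_i$. Then $e_0+\ldots+e_n\ge0$, by \eqref{eqtau} and \eqref{eqhockey}. Suppose that $e_0+\ldots+e_k<0$ for some $k$. One of these terms is negative, so $e_j\le0$ for all $j>k$ by \eqref{eqkk}. Then the full sum is negative, a contradiction.
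\end{proof}

The same facts give satisfying sequences for uniform families, with arbitrary uniformities.

\begin{cor}
Let $\ff_i\subset\binom{[n]}{k_i}$ and $|\ff_i|>\binom n{k_i}-\binom{n-c_i}{k_i}$, where $0\le c_i\le n-k_i$. If
$$\sum_{i=1}^s\Big(k_i+\binom{n-k_i+1}{c_i+1}\Big/\binom n{c_i}\Big)\le n+1,$$
then $\ff_1,\ldots,\ff_s$ contain a rainbow matching.
\end{cor}
\begin{proof}
By \eqref{eqkk} and \eqref{eqhockey}, the up-set generated by $\ff_i$ has expected hitting time strictly less than the $i$-th summand. So \eqref{eqsum} cannot hold.
\end{proof}

\section{Discussion}

Theorem~\ref{thmballs} leaves undecided only those sequences that lie within one layer of the boundary. This band contains the rainbow form of Kleitman's problem for all residues, so a full description is likely to be hard for large $s$. The first non-trivial case looks approachable.

\begin{pro}
Describe all satisfying sequences $f_1,f_2,f_3$ for subfamilies of $2^{[n]}$.
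\end{pro}

Corollary~\ref{corweights} holds for all $p$-biased measures with $p\ge1/2$, whereas our proof of Theorem~\ref{thmballs} uses the symmetry of the uniform measure. For $p<1/2$ the analogous statement already fails for $s=2$, since a star has larger measure than the majority family.

\begin{pro}
Does Theorem~\ref{thmballs} hold for the $p$-biased measure for every $1/2<p<1$?
\end{pro}

On a single layer, Theorem~\ref{thmprofile} gives only $\sum_id_k(\ff_i)\le s-1$ for $n\ge sk$. So linear information about the profile cannot prove the EMC. On the other hand, the families $\m T(X,r)$ with $|X|=sr-1$ are precisely the cases of equality in Theorem~\ref{thmlym} for a single family. This suggests the following question.

\begin{pro}
Let $s\ge3$. Describe the families with no $s$ pairwise disjoint sets for which $\lambda(\ff)$ is close to $(1-\frac1s)(n+1)$.
\end{pro}

Finally, our involution uses a single ordering of the ground set. It would be interesting to find an analogue for $[n]^k$, where each part has its own ordering and the problems of \cite{KP} are posed.

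\end{document}
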